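\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\str}{\operatorname{str}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\Om}{\bar{\Omega}}
\newcommand{\alp}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\bil}[1]{\langle #1\rangle}

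\begin{document}

\title{BPS Invariants of Galois Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Aspman, Closset, Furrer and Manschot which expresses the rational BPS invariants of a quiver with potential through those of a Galois covering. It is false in general: for a cyclic covering and generic stability, the conjectured expression computes a character of BPS cohomology instead of its Euler characteristic. We prove that it does hold for every finite covering, abelian or not, which is dominated by a Galois covering with locally indicable group. This includes all dimer models.
\end{abstract}

\maketitle

\section{Introduction}
A quiver with potential $(Q,W)$ and a stability parameter $\theta$ determine, for each dimension vector $\gam$, the generalized Donaldson--Thomas invariant $\Om^Q(\gam)\in\QQ$ of Joyce and Song~\cite{JS}. In physics it is called the rational BPS invariant. A grading of $(Q,W)$ by a finite group $G$ defines a Galois covering $p\colon(\tQ,\tilde W)\to(Q,W)$, to which $\theta$ can be pulled back. Such coverings were introduced into the study of BPS spectra by Cecotti and Del Zotto~\cite{CD}. For the quiver of a Calabi--Yau threefold singularity they correspond to passing to an orbifold.

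Aspman, Closset, Furrer and Manschot~\cite[Sec.~1.2]{ACFM} conjectured that for every finite abelian $G$ there is a \emph{covering formula}
\begin{equation}\label{eq:cov}
\Om^Q(\gam)=\frac{1}{|G|}\sum_{p(\tilde\gam)=\gam}\xi(\gam,\tilde\gam)\,\Om^{\tQ}(\tilde\gam)
\end{equation}
with signs $\xi(\gam,\tilde\gam)=\pm1$. We use the sign which compares the expected dimensions of the two moduli spaces, namely $\xi(\gam,\tilde\gam)=(-1)^{(\gam,\gam)-(\tilde\gam,\tilde\gam)}$, where $(-,-)$ denotes the Euler forms. In~\cite{ACFM} the formula is derived, partly by physical arguments, for primitive $\gam$, for quivers without oriented cycles, and for some Calabi--Yau quivers whose attractor invariants are known, such as the conifold and local del Pezzo surfaces. Non-abelian coverings are listed there as a problem for future work. Earlier, Chen, Mandel and Qin~\cite{CMQ} had compared the stability scattering diagrams of $Q$ and $\tQ$, defined with unweighted Euler characteristics, for coverings which admit a ``nice grading''. They construct such gradings for certain cyclic coverings, and reach solvable ones by iteration.

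Recall that for generic $\theta$ the invariants of $Q$ come from finite dimensional graded vector spaces $\BPS_\gam$, see~\cite{DM} and Section~\ref{ssec:BPS}. Symmetries of $(Q,W)$ act on these spaces. Our main result identifies the right hand side of~\eqref{eq:cov} for every cyclic covering. We write $\str$ for the supertrace.

\begin{theorem}\label{thm:trace}
Let $(Q,W)$ be graded by $\ZZ/n$, and let $g$ be the automorphism which multiplies each arrow $a$ by $\exp(2\pi\sqrt{-1}\deg(a)/n)$. If $\theta$ is generic for the slope of $\gam$, then
\[
\sum_{k\mid\gam}\frac{1}{k^2}\,\str\big(g^k\mid\BPS_{\gam/k}\big)
=\frac1n\sum_{p(\tilde\gam)=\gam}\xi(\gam,\tilde\gam)\,\Om^{\tQ}(\tilde\gam).
\]
\end{theorem}

Replacing $g$ by the identity on the left gives $\Om^Q(\gam)$. Thus, for cyclic groups, the conjecture amounts to saying that $g$ acts trivially on the virtual representations $\BPS_\gam$, see Corollary~\ref{cor:crit}. This can fail, even for primitive $\gam$.

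\begin{theorem}\label{thm:false}
Whichever signs $\xi$ are chosen, formula~\eqref{eq:cov} fails for a $\ZZ/2$-grading of a non-degenerate potential on the Markov quiver. For each $m\geq2$ it also fails for a $\ZZ/(m+1)$-grading of the quiver with potential of the threefold singularity $xy=z^2-t^{2m}$.
\end{theorem}

On the other hand, the conjecture is true under a topological hypothesis. A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\ZZ$. Let $X(Q,W)$ be the $2$-complex obtained from $Q$ by attaching a disc along each cycle occurring in $W$. This is the \emph{canvas} of~\cite{HI}.

\begin{theorem}\label{thm:true}
Let $\hQ\to Q$ be a Galois covering of $(Q,W)$ with locally indicable group $\Gamma$, and let $\tQ=\Gamma_0\backslash\hQ$ for a subgroup $\Gamma_0$ of finite index $n$. Then~\eqref{eq:cov} holds, with $n$ in place of $|G|$, for all $\theta$ and all $\gam$. In particular, for connected $Q$ it holds
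\begin{itemize}
\item[(a)] for all connected finite coverings, if $\pi_1X(Q,W)$ is locally indicable;
\item[(b)] for all gradings by finite abelian groups, if $H_1(X(Q,W),\ZZ)$ is torsion-free.
\end{itemize}
\end{theorem}

Free groups and fundamental groups of closed orientable surfaces are locally indicable, and their abelianizations are torsion-free. So (a) and (b) apply to every quiver with zero potential and to every dimer model on a closed oriented surface. This includes the quivers of toric Calabi--Yau threefolds~\cite{Br}, and the potentials of~\cite{La} for triangulations of closed surfaces in which all punctures have valency at least three. The covering need not be solvable, or even Galois.

We proceed as follows. The pulled back stability is usually not generic, so we work with framed moduli spaces, which are always smooth. The framed moduli spaces of a cyclic covering are the fixed loci of $g$ on those of $Q$. The Lefschetz fixed point formula, applied to Milnor fibres, turns the framed invariants of $\tQ$ into traces of $g$, and the decomposition of Meinhardt and Reineke converts these into traces on BPS cohomology. For a $\ZZ$-grading the symmetry group is connected, so that we obtain Euler characteristics instead of traces, and this step can be iterated.

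The description of fixed points by covering quivers, and its iteration, follow Weist~\cite{We}. The push-down of the invariant part of the wall-crossing Lie algebra, which underlies Proposition~\ref{prp:fold}, is also used in~\cite{CMQ} and~\cite{ACFM}.

\section{Preliminaries}
\subsection{Quivers with potential and coverings}
We work over $\CC$ and compose paths from left to right. A \emph{potential} on a finite quiver $Q=(Q_0,Q_1,s,t)$ is a finite linear combination $W=\sum\lambda_cc$ of oriented cycles. As in~\cite{JS}, all these cycles have length at least three. Loops and $2$-cycles in $Q$ are allowed. For dimension vectors we put
\[
(\alp,\beta)=\sum_{i\in Q_0}\alp_i\beta_i-\sum_{a\in Q_1}\alp_{s(a)}\beta_{t(a)},\qquad
\bil{\alp,\beta}=(\alp,\beta)-(\beta,\alp),
\]
and $|\alp|=\sum_i\alp_i$. A parameter $\theta\in\mathbb{R}^{Q_0}$ defines the \emph{slope} $\theta(\alp)/|\alp|$ and the usual notions of stable and semistable representations. We fix a real number $\mu$ and write $\Lambda$ for the set of non-zero dimension vectors of slope $\mu$. The parameter $\theta$ is \emph{generic} for $\mu$ if $\bil{-,-}$ vanishes on $\Lambda$. On any moduli space of representations, $w$ denotes the function $M\mapsto\operatorname{tr}W(M)$.

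A \emph{covering} of $(Q,W)$ is a morphism of quivers $p\colon\tQ\to Q$ which is a covering of the underlying graphs, such that all lifts of the cycles occurring in $W$ are closed. We put $\tilde W=\sum\lambda_c\tilde c$, where $\tilde c$ runs over the lifts of $c$, one for each vertex over the starting point of $c$. We also put $\tilde\theta=\theta\circ p$. The push-down of representations is given by $(p_*\tilde M)_i=\bigoplus_{p(v)=i}\tilde M_v$, and the induced map on dimension vectors is again denoted by $p$. Push-down preserves slopes and the function $w$.

The covering is \emph{Galois} with group $\Gamma$ if $\Gamma$ acts freely on $\tQ$ with quotient $Q$. A \emph{grading} of $(Q,W)$ is a map $\deg\colon Q_1\to\Gamma$ for which all cycles occurring in $W$ have trivial degree. It defines a Galois covering with vertices $Q_0\times\Gamma$ and arrows
\[
(a,y)\colon(s(a),y)\to(t(a),y\deg(a)).
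\]
Every Galois covering has this form, as one sees by choosing a vertex in each fibre.

Coverings may be infinite, but dimension vectors always have finite support. We regard the support of $\alp$ as a full subquiver. The moduli spaces and invariants attached to $\alp$ depend only on this subquiver and on the restrictions of $W$ and $\theta$ to it.

\subsection{Vanishing cycles}\label{ssec:van}
Let $w$ be a regular function on a variety $U$, and let $K$ be a constructible complex of $\QQ$-vector spaces on $U$. We use the vanishing cycles at all values of $w$:
\[
\Phi_wK=\bigoplus_{c\in\CC}\big(R\Gamma_{\{\RRe(w-c)\leq0\}}K\big)\big|_{w^{-1}(c)},\qquad
V(U,K)=H^*_c(U,\Phi_wK).
\]
The sum is finite. The functor $\Phi_w$ commutes with proper direct images, see~\cite{KS}. The Thom--Sebastiani theorem~\cite{Ma} gives an isomorphism
\begin{equation}\label{eq:TS}
\Phi_{w_1}K_1\boxtimes\Phi_{w_2}K_2\cong\Phi_{w_1+w_2}(K_1\boxtimes K_2).
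\end{equation}
It is induced by inclusions of supports. Hence it is associative, symmetric, and compatible with automorphisms preserving the functions.

Let $U$ be smooth. The stalk cohomology of $\Phi_w\QQ$ at $x$ is $H^*(B_x,F_x)$, where $B_x$ is a small closed ball and $F_x\subset B_x$ is the Milnor fibre of $w-w(x)$. Put
\[
e(U,w)=\chi\big(V(U,\QQ)\big)=\int_U\big(1-\chi(F_x)\big)\,d\chi .
\]
If $U$ has pure dimension $d$, then $(-1)^de(U,w)$ is the Euler characteristic of the critical scheme of $w$, weighted by its Behrend function~\cite{Be}.

The following lemma combines standard facts, see~\cite{Ve} for the fixed point formula in~(a), and~\cite{BF,LQ} for the argument in~(b).

\begin{lemma}\label{lem:lef}
Let $U$ be smooth and quasi-projective.
\begin{itemize}
\item[(a)] If an automorphism $g$ of finite order preserves $w$, then $\str(g\mid V(U,\QQ))=e(U^g,w)$.
\item[(b)] If an action of $\CC^*$ preserves $w$, then $e(U,w)=e(U^{\CC^*},w)$.
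\end{itemize}
\end{lemma}

\begin{proof}
The fixed loci are smooth. Near a fixed point $x$ we linearize the action of $g$, respectively of $S^1\subset\CC^*$, and take $B_x$ invariant. The fixed point set in $F_x$ is then the Milnor fibre $F'_x$ of the restriction of $w$ to the fixed locus.

(a) Decompose $U$ into finitely many open semialgebraic cells which are permuted by $g$. We can arrange that the cohomology sheaves of $\Phi_w\QQ$ are constant on each cell, and that each cell preserved by $g$ is fixed pointwise. Only the fixed cells contribute to the trace, so
\[
\str(g\mid V(U,\QQ))=\int_{U^g}\big(1-\str(g\mid H^*(F_x))\big)\,d\chi .
\]
The same argument with an equivariant triangulation of $F_x$ gives $\str(g\mid H^*(F_x))=\chi(F'_x)$.

(b) The function $1-\chi(F_x)$ is constructible and invariant, and non-trivial orbits have Euler characteristic zero. So we may integrate over $U^{\CC^*}$ only. At a fixed point, the action of $S^1$ on $F_x$ gives $\chi(F_x)=\chi(F'_x)$.
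\end{proof}

\subsection{Framed representations}
Let $i\in Q_0$ and $\alp\in\Lambda$. A \emph{stable pair} $(M,m)$ consists of a semistable representation $M$ of $Q$ with dimension vector $\alp$ and a vector $0\neq m\in M_i$, such that no proper subrepresentation of slope $\mu$ contains $m$. Stable pairs have no non-trivial automorphisms. They have a smooth quasi-projective fine moduli space $\cN_{\alp,i}$, which is empty or of dimension $\alp_i-(\alp,\alp)$, see~\cite{ER}. Let $\cN_{0,i}$ be a point, and put
\[
F(\alp,i)=e(\cN_{\alp,i},w),\qquad Z^Q_i=\sum_{\alp\in\Lambda\cup\{0\}}F(\alp,i)\,x^\alp ,
\]
where $x^\alp x^\beta=x^{\alp+\beta}$. Direct summands of $M$ have slope $\mu$. Hence, for $\alp\neq0$, the space $\cN_{\alp,i}$ is empty unless the support of $\alp$ is connected and contains $i$. In particular, for any covering, the series $Z^{\tQ}_v$ has a well defined push-down under $x^{\tilde\alp}\mapsto x^{p(\tilde\alp)}$.

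It is convenient to change the sign of the Joyce--Song invariants by putting
\[
\omega^Q(\alp)=(-1)^{1-(\alp,\alp)}\,\Om^Q(\alp).
\]
Then~\eqref{eq:cov} reads $\omega^Q(\gam)=|G|^{-1}\sum_{p(\tilde\gam)=\gam}\omega^{\tQ}(\tilde\gam)$. For a function $f\colon\Lambda\to\QQ$, define a continuous linear operator on power series by
\[
D^f_i(x^\beta)=\sum_{\alp\in\Lambda}\big(\alp_i-\bil{\beta,\alp}\big)f(\alp)\,x^{\alp+\beta}.
\]
We need the following result~\cite[Thm.~7.23]{JS}, which holds for arbitrary $\theta$.

\begin{thm}[Joyce--Song]\label{JS}
For a finite quiver with potential, $Z^Q_i=\exp(D^{\omega^Q}_i)(1)$.
\end{thm}

In~\cite{JS} this is stated in the form
\[
(-1)^{\alp_i-(\alp,\alp)}F(\alp,i)=\sum\frac{(-1)^l}{l!}\prod_{r=1}^l(-1)^{d_r}d_r\,\Om^Q(\beta_r).
\]
The sum runs over all decompositions $\alp=\beta_1+\dots+\beta_l$ in $\Lambda$, and $d_r=(\beta_r)_i-\bil{\beta_1+\dots+\beta_{r-1},\beta_r}$. The signs disappear in our notation because
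\[
(\alp,\alp)\equiv\sum_r(\beta_r,\beta_r)+\sum_{q<r}\bil{\beta_q,\beta_r}\pmod 2 .
\]

\begin{remark}\label{rem:unique}
The coefficient of $x^\alp$ in $\exp(D^f_i)(1)$ is $\alp_if(\alp)$ plus a polynomial in the values $f(\beta)$ with $|\beta|<|\alp|$. So the series $\exp(D^f_i)(1)$, for $i\in Q_0$, determine $f$. If $\theta$ is generic, then
\[
\exp(D^f_i)(1)=\exp\Big(\sum_{\alp\in\Lambda}\alp_if(\alp)x^\alp\Big).
\]
\end{remark}

\subsection{BPS cohomology}\label{ssec:BPS}
Assume that $\theta$ is generic for $\mu$. Let $\cM_\alp$ be the coarse moduli space of semistable representations of $Q$ with dimension vector $\alp$. Let $\IC_\alp$ be its perverse intersection complex if there is a stable representation of this dimension vector, and $0$ otherwise. Following~\cite{DM}, put
\[
\BPS_\alp=V(\cM_\alp,\IC_\alp).
\]
A linear automorphism of $(Q,W)$ which fixes the vertices acts on $\cM_\alp$ and on the constant sheaf of the stable locus. Therefore it acts on $\IC_\alp$ and on $\BPS_\alp$.

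The direct sum of representations defines finite maps $\cM_\alp\times\cM_\beta\to\cM_{\alp+\beta}$. Direct images of exterior products under these maps give a symmetric monoidal structure on constructible complexes on $\coprod_{\alp\in\Lambda\cup\{0\}}\cM_\alp$. We write $\Sym$ for the symmetric algebra with respect to this structure, with the Koszul sign rule. The forgetful maps $\pi\colon\cN_{\alp,i}\to\cM_\alp$ are projective. The following theorem follows from~\cite{MR}, see~\cite[Sec.~4]{DM}. It does not involve $W$.

\begin{thm}[Meinhardt--Reineke, Davison--Meinhardt]\label{MR}
If $\theta$ is generic for $\mu$, then there is an isomorphism
\[
\bigoplus_{\alp\in\Lambda\cup\{0\}}R\pi_*\QQ_{\cN_{\alp,i}}[-(\alp,\alp)]\;\cong\;
\Sym\Big(\bigoplus_{\beta\in\Lambda}\IC_\beta\otimes H^*(\PP^{\beta_i-1})[-1]\Big),
\]
where $\PP^{-1}=\emptyset$.
\end{thm}

\section{Galois coverings and framed moduli spaces}
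\subsection{Fixed points}
Let $(Q,W)$ be a finite quiver with potential which is graded by $A=\ZZ$ or $A=\ZZ/n$, with covering $p\colon\tQ\to Q$. Let $T$ be $\CC^*$, respectively the group of $n$-th roots of unity. Then $T$ acts on representations by $(z\cdot M)_a=z^{\deg(a)}M_a$. It acts on $\cN_{\alp,i}$ by $z\cdot(M,m)=(z\cdot M,m)$, and it preserves $w$.

\begin{lemma}\label{lem:fix}
Let $v=(i,0)$. Push-down induces an isomorphism
\[
\coprod_{p(\tilde\alp)=\alp}\cN^{\tQ}_{\tilde\alp,v}\;\cong\;(\cN^Q_{\alp,i})^T,
\]
which is compatible with the functions $w$.
\end{lemma}

\begin{proof}
Let $M=p_*\tilde M$ and $m\in\tilde M_v$. For $z\in T$, let $u_z$ act on $\tilde M_{(j,y)}$ by the scalar $z^y$. Then
\begin{equation}\label{eq:uz}
u_z\circ M_a=z^{\deg(a)}M_a\circ u_z,\qquad u_z(m)=m .
\end{equation}
Thus the $u_z$ permute the subrepresentations of $M$ and preserve their dimension vectors. The invariant subrepresentations are exactly the push-downs of subrepresentations of $\tilde M$.

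The largest subrepresentation of maximal slope is unique, hence invariant. So $M$ is semistable if and only if $\tilde M$ is. In this case, if $m\neq0$, there is a smallest subrepresentation of $M$ which has slope $\mu$ and contains $m$. It is also invariant. Therefore $(M,m)$ is a stable pair if and only if $(\tilde M,m)$ is. By~\eqref{eq:uz}, push-down defines a morphism to the fixed locus.

Conversely, let $(M,m)$ be a fixed point. Since stable pairs have no non-trivial automorphisms, there is for each $z$ a unique invertible $u_z$ satisfying~\eqref{eq:uz}. Over the fixed locus these maps form an algebraic action of $T$ on the tautological vector bundles; up to inversion, it is the action induced by that on the space of framed representations. Its weight spaces are subbundles. They form a family of stable pairs for $\tQ$ with locally constant dimension vector, and this family defines the inverse morphism. Finally, push-down preserves $w$.
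\end{proof}

Together with Lemma~\ref{lem:lef} we obtain the following.

\begin{corollary}\label{cor:fix}
The sum $\sum_{p(\tilde\alp)=\alp}F^{\tQ}(\tilde\alp,v)$ equals $F^Q(\alp,i)$ if $A=\ZZ$. If $A=\ZZ/n$, it equals $\str(g\mid V(\cN_{\alp,i},\QQ))$, with $g$ as in Theorem~\ref{thm:trace}.
\end{corollary}

\subsection{Locally indicable groups}
Let $\hQ\to Q$ be a Galois covering with locally indicable group $\Gamma$. For a subgroup $H\subset\Gamma$, put $Q_H=H\backslash\hQ$. Fix a vertex $\hat v$ of $\hQ$, and let $v_H$ be its image in $Q_H$.

\begin{proposition}\label{prp:iter}
For each subgroup $H\subset\Gamma$, the push-down of $Z^{\hQ}_{\hat v}$ to $Q_H$ is $Z^{Q_H}_{v_H}$.
\end{proposition}

\begin{proof}
We must show, for each non-zero dimension vector $\alp$ of $Q_H$ of slope $\mu$, that
\begin{equation}\label{eq:iter}
F^{Q_H}(\alp,v_H)=\sum_{\hat\alp\mapsto\alp}F^{\hQ}(\hat\alp,\hat v).
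\end{equation}
Call a dimension vector \emph{admissible} if its support is connected and contains the framing vertex. Only admissible vectors contribute, and the push-down of an admissible vector is admissible. So we may assume that $\alp$ is admissible. Let $S$ be its support. We argue for all $H$ simultaneously, by induction on the pair
\[
\big(|\alp|-|S_0|,\ |S_1|\big)
\]
in the lexicographic order.

Let $\hat S$ be the connected component containing $\hat v$ of the preimage of $S$ in $\hQ$. Let $H_1$ be its stabilizer in $H$. Then $\hat S\to S$ is a connected Galois covering with group $H_1$. Thus $H_1$ is a quotient of the fundamental group of the finite graph $S$, and so it is finitely generated.

If $H_1$ is trivial, then $\hat S\cong S$ as quivers with potential. There is exactly one admissible $\hat\alp$ over $\alp$, and~\eqref{eq:iter} follows.

Otherwise, choose a surjection $H_1\to\ZZ$, with kernel $K$. Then $S'=K\backslash\hat S$ is the connected component containing $v_K$ of the preimage of $S$ in $Q_K$. The map $S'\to S$ is a Galois covering of quivers with potential, with group $\ZZ$. Every admissible vector of $Q_K$ over $\alp$ is supported in $S'$. Corollary~\ref{cor:fix}, applied to $S'\to S$, therefore gives
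\[
F^{Q_H}(\alp,v_H)=\sum_{\alp'\mapsto\alp}F^{Q_K}(\alp',v_K).
\]
It remains to check that the induction hypothesis applies to each admissible $\alp'$ in this sum.

Let $S''$ be the support of $\alp'$. The map $S''_0\to S_0$ is surjective, and $|\alp'|=|\alp|$. If this map is not injective, the first entry of our pair decreases. If it is bijective, then $S''_1\to S_1$ is injective, because an arrow of a covering is determined by its source and its image. The map on arrows cannot be surjective, since the connected covering $S'\to S$ would then have a section. So in this case the second entry decreases. Applying the induction hypothesis to each $\alp'$ and summing, we obtain~\eqref{eq:iter}.
\end{proof}

\subsection{Push-down of the Joyce--Song formula}
Let $p\colon\tQ\to Q$ be a Galois covering of a finite quiver with potential, with finite group $G$. Put
\[
\omega^{\tQ/Q}(\alp)=\frac1{|G|}\sum_{p(\tilde\alp)=\alp}\omega^{\tQ}(\tilde\alp).
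\]

\begin{proposition}\label{prp:fold}
For each vertex $v$ over $i$, the push-down of $Z^{\tQ}_v$ is $\exp(D^{\omega^{\tQ/Q}}_i)(1)$.
\end{proposition}

\begin{proof}
The group $G$ preserves $\tilde W$ and $\tilde\theta$, so $\omega^{\tQ}$ is $G$-invariant. It acts simply transitively on the vertices over a given vertex, and on the arrows over a given arrow. For $\alp=p(\tilde\alp)$ and $\beta=p(\tilde\beta)$ this implies
\[
\sum_{h\in G}(h\tilde\alp)_v=\alp_i,\qquad\sum_{h\in G}\bil{\tilde\beta,h\tilde\alp}=\bil{\beta,\alp}.
\]
Replacing $\tilde\alp$ by $h\tilde\alp$ and averaging over $h$, we get
\[
\sum_{p(\tilde\alp)=\alp}\big(\tilde\alp_v-\bil{\tilde\beta,\tilde\alp}\big)\,\omega^{\tQ}(\tilde\alp)
=\big(\alp_i-\bil{\beta,\alp}\big)\,\omega^{\tQ/Q}(\alp).
\]
This says that push-down intertwines the operators $D^{\omega^{\tQ}}_v$ and $D^{\omega^{\tQ/Q}}_i$. Now apply Theorem~\ref{JS} to $\tQ$.
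\end{proof}

\subsection{Traces on framed moduli spaces}
Assume that $\theta$ is generic for $\mu$. Let $g$ be an element of finite order in the torus $\mathbb{T}=(\CC^*)^{Q_1}$ of rescalings of the arrows, and suppose that $g$ preserves $W$. Put
\[
\Om(\alp;g)=\sum_{k\mid\alp}\frac1{k^2}\,\str(g^k\mid\BPS_{\alp/k}).
\]

\begin{proposition}\label{prp:equiv}
We have
\[
\sum_{\alp\in\Lambda\cup\{0\}}\str\big(g\mid V(\cN_{\alp,i},\QQ)\big)\,x^\alp
=\exp\Big(\sum_{\alp\in\Lambda}\alp_i\,(-1)^{1-(\alp,\alp)}\,\Om(\alp;g)\,x^\alp\Big).
\]
\end{proposition}

\begin{proof}
Let $L$ and $R$ be the left and right hand sides in Theorem~\ref{MR}. The whole torus $\mathbb{T}$ acts on all the moduli spaces, although it need not preserve $w$. The maps $\pi$ and the direct sum maps are equivariant. So $L$ and $R$ are naturally $\mathbb{T}$-equivariant, with trivial action on $H^*(\PP^{\beta_i-1})$.

Since $\mathbb{T}$ is connected, the forgetful functor from equivariant perverse sheaves to perverse sheaves is fully faithful. Hence the perverse cohomology sheaves of $L$ and $R$ are isomorphic as $\mathbb{T}$-equivariant objects, and in particular as $g$-equivariant objects. Supertraces are additive on the perverse truncation triangles. We conclude that $g$ has the same supertrace on $V(\cM_\alp,L)$ and on $V(\cM_\alp,R)$, for each $\alp$.

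As $\pi$ is proper, the first of these supertraces is $(-1)^{(\alp,\alp)}\str(g\mid V(\cN_{\alp,i},\QQ))$.

The function $w$ is additive on direct sums, and the direct sum maps are finite. By~\eqref{eq:TS} and the K\"unneth formula, $V$ is therefore a symmetric monoidal functor, compatibly with the action of $g$. Thus
\[
\bigoplus_\alp V(\cM_\alp,R)\cong\Sym\Big(\bigoplus_{\beta\in\Lambda}E_\beta\Big),\qquad
E_\beta=\BPS_\beta\otimes H^*(\PP^{\beta_i-1})[-1],
\]
as representations of $g$, graded by cohomological degree and by dimension vector. We have $\str(g^k\mid E_\beta)=-\beta_i\str(g^k\mid\BPS_\beta)$. The usual formula for the character of a symmetric algebra now gives
\begin{align*}
\sum_\alp(-1)^{(\alp,\alp)}\str\big(g\mid V(\cN_{\alp,i},\QQ)\big)\,x^\alp
&=\exp\Big(\sum_{k\geq1}\sum_{\beta\in\Lambda}\frac1k\str(g^k\mid E_\beta)\,x^{k\beta}\Big)\\
&=\exp\Big(-\sum_{\alp\in\Lambda}\alp_i\,\Om(\alp;g)\,x^\alp\Big).
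\end{align*}
The Euler form is symmetric on $\Lambda$, so $x^\alp\mapsto(-1)^{(\alp,\alp)}x^\alp$ is a ring automorphism. Applying it finishes the proof.
\end{proof}

\section{Counterexamples}\label{sec:ex}
\subsection{General setup}
In this section all entries of $\gam$ are $0$ or $1$, and $\gam$ is not a sum of two non-zero dimension vectors of the same slope. The same then holds for all its lifts. In this situation every semistable representation is stable, and $\cN_{\gam,i}\cong\cM_\gam$ for each $i$ in the support of $\gam$. Theorem~\ref{JS} reduces to
\[
\Om(\gam)=(-1)^{1-(\gam,\gam)}e(\cM_\gam,w).
\]
For example, $\Om(\gam)=1$ for the simple dimension vector at a vertex without loops. The next two subsections prove Theorem~\ref{thm:false}.

\subsection{The Markov quiver}
Let $Q$ have arrows $a_0,a_1\colon1\to2$, $b_0,b_1\colon2\to3$ and $c_0,c_1\colon3\to1$. Grade each arrow by its index in $\ZZ/2$, and put
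\[
W=\sum_{i+j+k\equiv0\ (\mathrm{mod}\ 2)}a_ib_jc_k .
\]
With $a_\pm=a_0\pm a_1$, and similarly for $b$ and $c$, we have $2W=a_+b_+c_++a_-b_-c_-$. So $W$ is right equivalent to the non-degenerate potential of~\cite[Sec.~8]{DWZ}.

Take $\gam=(1,1,1)$ and $\theta=(2,-1,-1)$. This parameter is generic for the slope $0$, since the lattice $\ker\theta$ has rank two and contains $\gam$, which lies in the radical of $\bil{-,-}$. A representation with dimension vector $\gam$ is stable if and only if $(a_+,a_-)\neq0$ and $(b_+,b_-)\neq0$. Thus $\cM_\gam$ is a vector bundle of rank two over $\PP^1\times\PP^1$.

The critical locus of $w$ is given by $c_\pm=0$ and $a_+b_+=a_-b_-=0$. It consists of two points. Near the point with $a_+=b_-=0$ we may normalize $a_-=b_+=1$, and then $2w=a_+c_++b_-c_-$. The other point is symmetric. So both critical points are non-degenerate, and $\Om^Q(\gam)=2$.

The vector $\gam$ has eight lifts. The support of each is an oriented triangle with arrows $a,b,c$ and potential $abc$. Its stable representations can be normalized to $a=b=1$, so $\cM_{\tilde\gam}=\AAA^1$ with $w=c$. There is no critical point, and $\Om^{\tQ}(\tilde\gam)=0$. Hence~\eqref{eq:cov} would say $2=0$.

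\begin{remark}
The automorphism $g$ exchanges the indices $+$ and $-$. It therefore exchanges the two critical points and has trace $0$ on $\BPS_\gam$, in agreement with Theorem~\ref{thm:trace}. With respect to the arrows $a_i,b_j,c_k$, the canvas is the real projective plane, so Theorem~\ref{thm:true} does not apply. Note that the canvas depends on the choice of arrows.
\end{remark}

\subsection{The singularity $xy=z^2-t^{2m}$}
Let $Q$ have arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to1$, a loop $u$ at $1$ and a loop $v$ at $2$. For $m\geq2$ put
\[
W=u^{m+1}-v^{m+1}+u(a_1b_1+a_2b_2)-v(b_1a_1+b_2a_2).
\]
This is the quiver with potential of the singularity in question, known as Reid's pagoda, see~\cite{AK}. It is graded by $\ZZ/(m+1)$ with $\deg u=\deg v=1$, $\deg a_j=-1$ and $\deg b_j=0$.

Take $\theta=0$, which is generic since $Q$ is symmetric, and $\gam=(1,0)$. Then $\cM_\gam=\AAA^1$ and $w=u^{m+1}$, so $\Om^Q(\gam)=m$. The covering has no loops, so each of the $m+1$ lifts of $\gam$ has invariant $1$. The right hand side of~\eqref{eq:cov} therefore has absolute value at most $1$. This completes the proof of Theorem~\ref{thm:false}.

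\subsection{A non-cyclic group}\label{ssec:noncyc}
For non-cyclic groups, even a trivial action on BPS cohomology does not imply the covering formula. Let $Q$ have one vertex and loops $x,y,z$, and put $W=(x^2+y^2+z^2)^2$. Let the degrees of $x,y,z$ be the three non-zero elements of $G=(\ZZ/2)^2$. The dual group of $G$ acts by the diagonal matrices in $\mathrm{SO}(3,\CC)$. The latter group is connected and preserves $W$, so it acts trivially on each $\BPS_\gam$.

For $\gam=1$ we have $\cM_\gam=\AAA^3$. Lemma~\ref{lem:lef}(b), applied to the rotations about the $z$-axis, gives $e(\AAA^3,w)=e(\AAA^1,z^4)=-3$. Thus $\Om^Q(\gam)=3$. The covering has no loops, so the right hand side of~\eqref{eq:cov} again has absolute value at most $1$.

\section{Proof of Theorems~\ref{thm:trace} and~\ref{thm:true}}
\subsection{Proof of Theorem~\ref{thm:trace}}
Let $\mu$ be the slope of $\gam$, and choose $i$ with $\gam_i\neq0$. By Corollary~\ref{cor:fix}, the push-down of $Z^{\tQ}_{(i,0)}$ is the left hand side in Proposition~\ref{prp:equiv}. By Proposition~\ref{prp:fold} and Remark~\ref{rem:unique}, it is also equal to
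\[
\exp\Big(\sum_{\alp\in\Lambda}\alp_i\,\omega^{\tQ/Q}(\alp)\,x^\alp\Big).
\]
Taking logarithms and comparing the coefficients of $x^\gam$, we find
\[
(-1)^{1-(\gam,\gam)}\,\Om(\gam;g)=\frac1n\sum_{p(\tilde\gam)=\gam}(-1)^{1-(\tilde\gam,\tilde\gam)}\,\Om^{\tQ}(\tilde\gam).
\]
This is the assertion. \qed

\medskip
For $n=1$ we recover the known identity $\Om^Q(\gam)=\Om(\gam;1)$.

\begin{corollary}\label{cor:crit}
Let $(Q,W)$ be graded by $\ZZ/n$, and let $\theta$ be generic for $\mu$. The following are equivalent.
\begin{itemize}
\item[(a)] Formula~\eqref{eq:cov} holds for all $\gam\in\Lambda$ and for the gradings by all quotients of $\ZZ/n$.
\item[(b)] For each $\gam\in\Lambda$, the class of $\BPS_\gam$ in the representation ring of the group generated by $g$ is an integer multiple of the trivial representation.
\end{itemize}
\end{corollary}

\begin{proof}
The grading by the quotient $\ZZ/d$ corresponds to the automorphism $g^{n/d}$. The representations $\BPS_\gam$ are defined over $\QQ$, so the supertrace of a power $h$ of $g$ depends only on the subgroup generated by $h$. By Theorem~\ref{thm:trace}, condition~(a) is thus equivalent to $\Om(\gam;h)=\Om(\gam;1)$ for all $\gam\in\Lambda$ and all powers $h$ of $g$. By induction on $|\gam|$, this is equivalent to $\str(h\mid\BPS_\gam)=\chi(\BPS_\gam)$ for all such $\gam$ and $h$, which is~(b).
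\end{proof}

\begin{remark}
A linear automorphism of $(Q,W)$ which has finite order and fixes the vertices is diagonal for a suitable choice of arrows. Hence Theorem~\ref{thm:trace} also determines the virtual character of $\BPS_\gam$ under any finite group of such automorphisms, in terms of the numerical invariants of cyclic coverings.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:true}}
Let $K$ be the intersection of the conjugates of $\Gamma_0$, and put $Q'=K\backslash\hQ$. Then $Q'\to Q$ and $Q'\to\tQ$ are finite Galois coverings, with groups $\Gamma/K$ and $\Gamma_0/K$.

Let $v'$ be a vertex of $Q'$ over a vertex $i$ of $Q$, and let $\hat v$ be a vertex of $\hQ$ over $v'$. By Proposition~\ref{prp:iter}, both $Z^{Q'}_{v'}$ and $Z^Q_i$ are push-downs of $Z^{\hQ}_{\hat v}$. Therefore $Z^{Q'}_{v'}$ pushes down to $Z^Q_i$. Proposition~\ref{prp:fold} and Theorem~\ref{JS} give
\[
\exp(D^{\omega^{Q'/Q}}_i)(1)=\exp(D^{\omega^Q}_i)(1)\qquad\text{for all }i\in Q_0 .
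\]
So $\omega^Q=\omega^{Q'/Q}$ by Remark~\ref{rem:unique}. The same argument with $\Gamma_0$ in place of $\Gamma$ shows $\omega^{\tQ}=\omega^{Q'/\tQ}$. Consequently
\[
\omega^Q(\gam)=\frac1{|\Gamma/K|}\sum_{\gam'\mapsto\gam}\omega^{Q'}(\gam')
=\frac{|\Gamma_0/K|}{|\Gamma/K|}\sum_{\tilde\gam\mapsto\gam}\omega^{\tQ}(\tilde\gam)
=\frac1n\sum_{\tilde\gam\mapsto\gam}\omega^{\tQ}(\tilde\gam),
\]
which is the covering formula.

For~(a), observe that the coverings of $(Q,W)$ are exactly the $1$-skeleta of the coverings of $X=X(Q,W)$. So we can take $\Gamma=\pi_1X$, and for $\hQ$ the $1$-skeleton of the universal covering of $X$.

For~(b), let $A$ be the quotient of $\ZZ^{Q_1}$ by the classes of the cycles occurring in $W$. It is an extension of a subgroup of $\ZZ^{Q_0}$ by $H_1(X,\ZZ)$, and hence it is free abelian. The potential is graded by $A$, and each grading by a finite abelian group $G$ is induced by a homomorphism $A\to G$. Extend this homomorphism to a surjection $\Gamma=A\oplus\ZZ^r\to G$, and let $\Gamma_0$ be its kernel. Then $\Gamma$ is locally indicable. If $\hQ$ is the covering defined by the $\Gamma$-grading, then $\Gamma_0\backslash\hQ$ is the covering defined by the $G$-grading. \qed

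\begin{thebibliography}{99}
\bibitem{AK} P.S. Aspinwall, S. Katz:
\emph{Computation of superpotentials for D-branes.}
Comm. Math. Phys. \textbf{264} (2006), 227--253.

\bibitem{ACFM} J. Aspman, C. Closset, E. Furrer, J. Manschot:
\emph{Galois covers of Calabi--Yau quivers and BPS state counting.}
Preprint \url{arXiv:2603.15334} (2026).

\bibitem{Be} K. Behrend:
\emph{Donaldson--Thomas type invariants via microlocal geometry.}
Ann. of Math. \textbf{170} (2009), 1307--1338.

\bibitem{BF} K. Behrend, B. Fantechi:
\emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds.}
Algebra Number Theory \textbf{2} (2008), 313--345.

\bibitem{Br} N. Broomhead:
\emph{Dimer models and Calabi--Yau algebras.}
Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1011.

\bibitem{CD} S. Cecotti, M. Del Zotto:
\emph{Galois covers of $\mathcal{N}=2$ BPS spectra and quantum monodromy.}
Adv. Theor. Math. Phys. \textbf{20} (2016), 1227--1336.

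\bibitem{CMQ} Q. Chen, T. Mandel, F. Qin:
\emph{Stability scattering diagrams and quiver coverings.}
\url{arXiv:2306.04104}.

\bibitem{DM} B. Davison, S. Meinhardt:
\emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras.}
Invent. Math. \textbf{221} (2020), 777--871.

\bibitem{DWZ} H. Derksen, J. Weyman, A. Zelevinsky:
\emph{Quivers with potentials and their representations I: Mutations.}
Selecta Math. \textbf{14} (2008), 59--119.

\bibitem{ER} J. Engel, M. Reineke:
\emph{Smooth models of quiver moduli.}
Math. Z. \textbf{262} (2009), 817--848.

\bibitem{HI} M. Herschend, O. Iyama:
\emph{Selfinjective quivers with potential and 2-representation-finite algebras.}
Compos. Math. \textbf{147} (2011), 1885--1920.

\bibitem{JS} D. Joyce, Y. Song:
\emph{A theory of generalized Donaldson--Thomas invariants.}
Mem. Amer. Math. Soc. \textbf{217} (2012), no. 1020.

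\bibitem{KS} M. Kashiwara, P. Schapira:
\emph{Sheaves on manifolds.}
Grundlehren Math. Wiss. \textbf{292}, Springer, Berlin, 1990.

\bibitem{La} D. Labardini-Fragoso:
\emph{Quivers with potentials associated to triangulated surfaces.}
Proc. Lond. Math. Soc. \textbf{98} (2009), 797--839.

\bibitem{LQ} W.-P. Li, Z. Qin:
\emph{Donaldson--Thomas invariants of certain Calabi--Yau 3-folds.}
Comm. Anal. Geom. \textbf{21} (2013), 541--578.

\bibitem{Ma} D.B. Massey:
\emph{The Sebastiani--Thom isomorphism in the derived category.}
Compositio Math. \textbf{125} (2001), 353--362.

\bibitem{MR} S. Meinhardt, M. Reineke:
\emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli.}
J. Reine Angew. Math. \textbf{754} (2019), 143--178.

\bibitem{Ve} J.-L. Verdier:
\emph{Caract\'eristique d'Euler--Poincar\'e.}
Bull. Soc. Math. France \textbf{101} (1973), 441--445.

\bibitem{We} T. Weist:
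\emph{Localization in quiver moduli spaces.}
Represent. Theory \textbf{17} (2013), 382--425.
\end{thebibliography}
\end{document}
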